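\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\cl{\operatorname{cl}}

\begin{document}

\title[The quadratic threshold for distinct distances]{The quadratic threshold for distinct distances under local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 05D40}

\begin{abstract}
For every $k$ and all sufficiently large $n$, we construct $n$ points in the plane that determine $O(n^2/\sqrt{\log n})$ distinct distances, although every $k$ of them determine at least $\binom{k}{2} - O(k^{5/3})$. It follows that the quadratic threshold in Erd\H{o}s's problem on distances under local conditions is $(\frac12+o(1))k^2$. It was previously known to lie between roughly $k^2/4$ and $k^2/2$. The construction replaces Tao's random parabola by a random curve of degree about $k^{1/3}$ over a finite field. Its analysis rests on a sampling argument, which recovers many points of a set with many repeated distances from a few of its points.
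\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(n,k,\ell)$ be the least number of distinct distances in a set of $n$ points in the plane, every $k$ of which determine at least $\ell$ distinct distances. The problem of estimating this function goes back to Erd\H{o}s \cite{erdos-86}; see also \cite{bmp}, \cite[Table 1]{dumitrescu} and \cite{fps}. The purpose of this note is to determine, to leading order, how strong the local condition must be in order to force quadratic growth.

\begin{question}[Quadratic threshold]\label{quest}
For $k \geq 4$, let $q(k)$ be the least $\ell$ such that $\phi(n,k,\ell) \gg_k n^2$ as $n \to \infty$. How does $q(k)$ grow with $k$?
\end{question}

Our answer is that
\begin{equation}\label{answer}
 q(k) = \binom{k}{2} - O(k^{5/3}) = \left(\frac12 + o(1)\right) k^2.
\end{equation}
Throughout, $X = O(Y)$, $X \ll Y$ and $Y \gg X$ all mean that $|X| \leq CY$, where $C$ is absolute unless a subscript says otherwise.

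The upper bound in \eqref{answer} is classical. If some distance occurs $\lfloor k/2 \rfloor$ times, then any $k$ points that include the endpoints of those segments determine at most $\binom{k}{2} - \lfloor k/2 \rfloor + 1$ distances. Hence
\begin{equation}\label{upper}
 q(k) \leq \binom{k}{2} - \left\lfloor \frac{k}{2} \right\rfloor + 2.
\end{equation}
Erd\H{o}s and Gy\'arf\'as \cite{eg} showed that the right-hand side is the exact threshold when distances are replaced by an arbitrary colouring of the edges of $K_n$. To our knowledge, the best previous lower bound on $q(k)$ for large $k$ came from collinear sets. These were studied in \cite{ps}, \cite{fls}, \cite{fips}, \cite{li}, and Das \cite{das} proved that for them the threshold is $k^2/4 + O(k)$, and exactly $k^2/4+1$ when $k$ is even. Thus the two standard models for the problem differ by a factor of two, and \eqref{answer} says that the plane agrees with the colouring model and not with the line.

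The main idea comes from Tao \cite{tao}, who proved that $q(4)=6$. Building on constructions of Thiele \cite{thiele} and Dumitrescu \cite{dumitrescu-2008}, \cite{dumitrescu}, he took the points of an integer grid that lie on a random parabola modulo a prime. The algebraic structure excludes the most numerous bad configuration, and the random choice takes care of the others. We use the same division of labour, with a uniformly random polynomial of higher degree, as in the random algebraic method of Bukh \cite{bukh}. The new ingredients are Lemmas \ref{span} and \ref{sample} below, which allow a curve with far fewer than $k$ parameters to control all sets of $k$ points.

Define the number of \emph{repeats} of a finite set $P \subset \R^2$ to be $\binom{|P|}{2}$ minus the number of distinct distances in $P$. For a prime $p$, write $G_p \coloneqq \{0,\dots,p-1\}^2$.

\begin{theorem}[Main theorem]\label{main}
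Let $k \geq 4$, and let $p \equiv 3 \pmod 4$ be a prime that is sufficiently large in terms of $k$. Then there is a set $S \subset G_p$ with $|S| \geq p/2$ in which every $k$-point subset has fewer than $10^6 k^{5/3}$ repeats.
\end{theorem}

To deduce \eqref{answer}, let $n$ be large, use the prime number theorem for arithmetic progressions to choose $p \equiv 3 \pmod 4$ with $2n \leq p \leq 4n$, and keep $n$ points of $S$. By a theorem of Landau \cite{landau}, only $O(x/\sqrt{\log x})$ positive integers up to $x$ are sums of two squares. As in \cite{erdos-46}, the whole of $G_p$ therefore has $O(n^2/\sqrt{\log n})$ distinct distances, and so
$$ \phi(n,k,\ell) \ll \frac{n^2}{\sqrt{\log n}} \quad \text{whenever } \ell \leq \binom{k}{2} - 10^6 k^{5/3} \text{ and } n \geq n_0(k). $$
Together with \eqref{upper}, this gives \eqref{answer}.

It may help to see, informally, why two simpler constructions do not suffice. The first is a random subset of $G_p$ of density $1/p$. Two disjoint congruent sets of $j$ points produce about $j^2/2$ repeats, and for every fixed $j$ the expected number of such pairs in the random set is at least of order $p^2$. This is far more than one can hope to delete. The second is Tao's parabola, which has only four parameters, so that its randomness says little about configurations of more than four points. A random curve of degree $D$ lies between these extremes. It has about $D^2/2$ parameters, while B\'ezout's theorem limits the congruent pairs to $j \leq D^2$. We need $D^2$ to be much smaller than $k$, and so we must find, inside any $k$-set with many repeats, an unlikely configuration of only about $D^2$ points.

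The unlikely configurations will be those that can be recovered from a small set of seeds. Given a set $Q \subset \R^2 \times \R^2$, consider the system
\begin{equation}\label{system}
 |a-y| = |c-z| \qquad \text{for all } (a,c) \in Q
\end{equation}
in the unknown $(y,z) \in \R^2 \times \R^2$. We call $Q$ \emph{rigid} if this system has at most two solutions. The \emph{closure} $\cl(X)$ of a finite set $X \subset \Z^2$ consists of the points $b \in \Z^2$ for which at least one of the following holds:
\begin{enumerate}[(a)]
\item $|a-b| = |c-d|$ for some $a,c,d \in X$;
\item for some rigid $Q \subset X \times X$ and some $z \in \R^2$, the pair $(b,z)$ solves \eqref{system}.
\end{enumerate}
The random curve will give us the following.

\begin{theorem}[Sets that meet closures sparsely]\label{sparse}
Let $D \geq 15$ be an integer, and let $p \equiv 3 \pmod 4$ be a prime that is sufficiently large in terms of $D$. Then there is a set $S \subset G_p$ with $|S| \geq p/2$ that has the following properties.
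\begin{enumerate}[\upshape (i)]
\item Every non-zero real polynomial of degree at most two vanishes at no more than $D^2$ points of $S$.
\item For every isometry $g$ of $\R^2$ other than the identity, there are at most $D^2$ points $a \in S$ with $g(a) \in S$.
\item For every $X \subset G_p$ with $|X| \leq D^2/4$, we have $|S \cap \cl(X)| \leq D^2$.
\end{enumerate}
\end{theorem}

We first show that Theorem \ref{sparse} implies Theorem \ref{main}. The following lemma says that, under (i) and (ii), the equations relating two fixed points to the rest of $S$ can be degenerate only in small numbers.

\begin{lemma}\label{span}
Suppose that $S \subset \R^2$ satisfies {\upshape (i)} and {\upshape (ii)}. Let $b,d \in \R^2$, and let $\mathcal{P} \subset S \times S$ be a set of pairs with distinct first entries, such that
$$ |a-b| = |c-d| \quad \text{and} \quad (a,b) \neq (c,d) \qquad \text{for all } (a,c) \in \mathcal{P}. $$
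If $Q \subset \mathcal{P}$ is not rigid, then its affine span $H \subset \R^4$ has dimension at most three and contains at most $2D^2$ elements of $\mathcal{P}$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is non-empty. Put $(y,z) = (b+\beta,d+\delta)$. For $(a,c) \in \mathcal{P}$ we have
\begin{equation}\label{affine}
 |a-y|^2 - |c-z|^2 = |\beta|^2 - |\delta|^2 - 2\bigl( (a-b) \cdot \beta - (c-d) \cdot \delta \bigr).
\end{equation}
The right-hand side is an affine function of $(a,c) \in \R^4$, and $(y,z)$ solves \eqref{system} exactly when this function vanishes on $H$. In particular, for any solution the vector $(\beta,-\delta)$ is normal to $H$. If $H = \R^4$, this forces $\beta = \delta = 0$, and $Q$ is rigid. Hence $\dim H \leq 3$.

Suppose that $\dim H = 3$, and let $(\beta_0,-\delta_0)$ be a non-zero normal vector. Then $(a-b) \cdot \beta_0 - (c-d) \cdot \delta_0$ takes a constant value $\kappa$ on $H$. The solutions of \eqref{system} correspond to $(\beta,\delta) = t(\beta_0,\delta_0)$ with
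$$ t^2 \bigl( |\beta_0|^2 - |\delta_0|^2 \bigr) = 2t\kappa. $$
There are more than two of them, so $|\beta_0| = |\delta_0| \neq 0$ and $\kappa = 0$. Thus, for $(a,c) \in \mathcal{P} \cap H$, the vectors $a-b$ and $c-d$ have the same length, and have the same component along $\beta_0$ and $\delta_0$ respectively. It follows that $c = g(a)$, where $g$ is one of the two isometries that send $b$ to $d$ and $b+\beta_0$ to $d+\delta_0$. If one of these is the identity, it accounts for no element of $\mathcal{P}$, because $(a,b) \neq (c,d)$. Property (ii) now gives $|\mathcal{P} \cap H| \leq 2D^2$.

Finally, suppose that $\dim H \leq 2$. If the first entries of the pairs in $\mathcal{P} \cap H$ are collinear, then (i) gives $|\mathcal{P} \cap H| \leq D^2$. Otherwise $H$ is the graph of an affine map $g \colon \R^2 \to \R^2$, and all these first entries are zeros of the polynomial
$$ x \mapsto |x-b|^2 - |g(x)-d|^2, $$
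which has degree at most two. If this polynomial is non-zero, we apply (i) again. If it is zero, then $g(b)=d$ and $g$ is an isometry. As before $g$ is not the identity, and (ii) gives $|\mathcal{P} \cap H| \leq D^2$.
\end{proof}

Next we show that a set with many repeats has a small subset with a large closure.

\begin{lemma}\label{sample}
Let $k \geq 1$ and $D \geq 15k^{1/3}$ be integers, and suppose that $S \subset \Z^2$ satisfies {\upshape (i)} and {\upshape (ii)}. If $P \subset S$ has $k$ points and at least $3200 D^2 k$ repeats, then there is a set $X \subset P$ with $|X| \leq D^2/4$ and $|P \cap \cl(X)| > D^2$.
\end{lemma}

\begin{proof}
Set
$$ L \coloneqq 400, \qquad \Delta \coloneqq 4LD^2 = 1600 D^2, \qquad m \coloneqq \lfloor D^2/40 \rfloor \geq D^2/80. $$
A distance that occurs $j \geq 1$ times in $P$ contributes $j-1$ repeats, and its segments can be grouped into $\lfloor j/2 \rfloor \geq (j-1)/2$ disjoint pairs. We thus obtain at least $\Delta k$ pairs of distinct segments of equal length, with no segment used twice. Call these pairs \emph{couples}. (The two segments of a couple may share an endpoint.) As long as some point is an endpoint in fewer than $\Delta$ of the remaining couples, delete that point and those couples. Fewer than $\Delta k$ couples are lost in total. We are left with a non-empty set $V \subset P$, each point of which is an endpoint in at least $\Delta$ couples that lie entirely in $V$. In particular, $\Delta < |V| \leq k$. Writing $\sigma \coloneqq m/|V|$, we have
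\begin{equation}\label{sigma}
 L\sigma \leq 1 \qquad \text{and} \qquad \Delta \sigma^2 \geq \frac{D^6}{4k^2} \geq \frac{15^6}{4} \geq 54L.
\end{equation}

Choose points $x_{r,i}$, for $1 \leq r \leq 10$ and $1 \leq i \leq m$, independently and uniformly from $V$, and let $X$ be the set of chosen points. Then $|X| \leq 10m \leq D^2/4$. We claim that
\begin{equation}\label{claim}
 \P\bigl( b \in \cl(X) \bigr) \geq L\sigma/4 \qquad \text{for every } b \in V.
\end{equation}
This will finish the proof, since it gives $\E |V \cap \cl(X)| \geq Lm/4 = 100m > D^2$.

Fix $b \in V$, and select $\Delta$ couples in $V$ that have $b$ as an endpoint. Write each as $\{a,b\}, \{c,d\}$, and let $\mathcal{T} \subset V^3$ be the resulting set of $\Delta$ triples $(a,c,d)$. No segment belongs to two couples, so the points $a$ are distinct, and so are the segments $\{c,d\}$. There are two cases.

\emph{Case 1: no point lies in more than $\Delta/L$ of the segments $\{c,d\}$.} Let $Z$ count the index triples $(i,j,l)$ with $(x_{1,i},x_{2,j},x_{3,l}) \in \mathcal{T}$. Its mean is $\mu \coloneqq \Delta \sigma^3$. To bound $\E Z^2$, sort the ordered pairs of index triples by the set $I \subset \{1,2,3\}$ of positions in which they agree. The pairs with a given $I$ contribute at most $\mu \sigma^{3-|I|} t_I$, where $t_I$ is the largest number of elements of $\mathcal{T}$ with the same entries in the positions of $I$. We have $t_\emptyset = \Delta$ and $t_{\{2\}}, t_{\{3\}} \leq \Delta/L$. Each of the other five sets $I$ contains $1$ or equals $\{2,3\}$, so that $t_I = 1$. Hence
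$$ \E Z^2 \leq \mu \left( \mu + \frac{2\Delta\sigma^2}{L} + 5 \right). $$
By the Cauchy--Schwarz inequality and \eqref{sigma},
$$ \P(Z > 0) \geq \frac{\mu^2}{\E Z^2} \geq \left( 1 + \frac{2}{L\sigma} + \frac{5}{\Delta \sigma^3} \right)^{-1} \geq \frac{L\sigma}{4}. $$
When $Z>0$, the point $b$ lies in $\cl(X)$ by (a). This proves \eqref{claim} in the first case.

\emph{Case 2: some point lies in more than $\Delta/L = 4D^2$ of the segments $\{c,d\}$.} After relabelling the endpoints of these segments, we may call this point $d$. We then have a set $\mathcal{P}$ of more than $4D^2$ pairs $(a,c) \in V^2$ that satisfies the hypotheses of Lemma \ref{span}, and whose second entries are also distinct.

We build a set $Q \subset \mathcal{P} \cap (X \times X)$ in at most five rounds, starting from the empty set and stopping as soon as $Q$ is rigid. Suppose that $Q$ is not rigid at the start of round $t$, and let $\mathcal{P}'$ be the part of $\mathcal{P}$ outside the affine span of $Q$. By Lemma \ref{span}, $|\mathcal{P}'| \geq 2D^2 = \Delta/(2L)$. Let $Z$ count the index pairs $(i,j)$ with $(x_{2t-1,i},x_{2t,j}) \in \mathcal{P}'$. If $Z > 0$, add one such element of $\mathcal{P}'$ to $Q$; otherwise the round fails and we stop.

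The points used in round $t$ are independent of the earlier rounds. Conditionally on those rounds, $Z$ has mean $\mu \coloneqq |\mathcal{P}'| \sigma^2$, which is at least $27$ by \eqref{sigma}. Either entry of an element of $\mathcal{P}'$ determines the other, so the computation from Case 1 gives
$$ \E Z^2 \leq \mu(\mu + 2\sigma + 1) \leq \mu(\mu+3). $$
The round therefore fails with conditional probability at most $3/(\mu+3) \leq 1/10$, and with probability at least $1/2$ no round fails. In that event $Q$ ends up rigid: five successful rounds produce five affinely independent points of $\R^4$, which form a rigid set by Lemma \ref{span}. Since $(b,d)$ solves \eqref{system}, we then have $b \in \cl(X)$ by (b). As $1/2 \geq L\sigma/4$, this proves \eqref{claim} in the second case.
\end{proof}

Now take $D \coloneqq \lceil 15k^{1/3} \rceil \leq 16k^{1/3}$, and let $S$ be the set given by Theorem \ref{sparse}. By Lemma \ref{sample} and property (iii), every $k$-point subset of $S$ has fewer than $3200D^2k < 10^6 k^{5/3}$ repeats. Thus Theorem \ref{sparse} implies Theorem \ref{main}.

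It remains to prove Theorem \ref{sparse}. From now on $D \geq 15$ is fixed, and $o(1)$ denotes a quantity that tends to zero as $p \to \infty$. The polynomials in $\F_p[x,y]$ of degree at most $e$ form a vector space of dimension $N_e \coloneqq \binom{e+2}{2}$. Let $F$ be a uniformly random polynomial of degree at most $D$, and set
\begin{equation}\label{curve}
 S \coloneqq \{ (x,y) \in G_p : F(x,y) \equiv 0 \pmod p \}.
\end{equation}
We need two standard facts. The first is B\'ezout's theorem, in the form that coprime polynomials in $\F_p[x,y]$ of degrees $e$ and $e'$ have at most $ee'$ common zeros in $\F_p^2$. The second is that the values of $F$ at any $D+1$ or fewer distinct points of $\F_p^2$ are independent and uniform.\footnote{For each of the points, a product of at most $D$ affine functions is non-zero there and vanishes at all the others. The evaluation map is therefore surjective.}

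\begin{lemma}\label{typical}
With probability $1-o(1)$, the following statements all hold: $|S| \geq p/2$; the polynomial $F$ has degree $D$ and is irreducible over $\F_p$; and $F \circ h$ is not a scalar multiple of $F$ for any affine bijection $h$ of $\F_p^2$ other than the identity.
\end{lemma}

\begin{proof}
The $p^2$ points of $G_p$ lie in $S$ with probability $1/p$ each, and these events are pairwise independent. So $|S|$ has mean $p$ and variance at most $p$, and Chebyshev's inequality gives $\P(|S| < p/2) \leq 4/p$.

The degree of $F$ is less than $D$ with probability $p^{-D-1}$. For $1 \leq e \leq D-1$, at most $p^{N_e + N_{D-e}}$ polynomials are products of factors of degrees $e$ and $D-e$. Since
$$ N_D - N_e - N_{D-e} = e(D-e) - 1 \geq D-2, $$
the probability that $F$ has degree $D$ and is reducible is at most $Dp^{2-D}$.

Finally, fix an affine bijection $h$ other than the identity, and a scalar $\lambda \in \F_p$. The map $h$ has at most $p$ fixed points, so for large $p$ we can greedily choose $u_1,\dots,u_8 \in \F_p^2$ such that the sixteen points $u_i, h(u_i)$ are distinct. As $D + 1 \geq 16$, the eight equations $F(h(u_i)) = \lambda F(u_i)$ hold simultaneously with probability $p^{-8}$. There are at most $p^7$ choices of $(h,\lambda)$, and the union bound completes the proof.
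\end{proof}

The first two properties in Theorem \ref{sparse} now follow without any further use of randomness.

\begin{lemma}\label{bezout}
If the statements of Lemma \ref{typical} hold, then $S$ satisfies {\upshape (i)} and {\upshape (ii)}.
\end{lemma}

\begin{proof}
Suppose that a non-zero real polynomial of degree at most two vanishes on $Y \subset S$. Vanishing on $Y$ is a system of linear conditions with integer coefficients, so we may assume that the polynomial has integer coefficients with no common factor. Its reduction modulo $p$ is non-zero and has degree less than $D$, and is therefore coprime to $F$. B\'ezout's theorem gives $|Y| \leq 2D \leq D^2$, which is (i).

For (ii), let $g$ be an isometry other than the identity, and let $Y \coloneqq \{ a \in S : g(a) \in S \}$. We may assume that $|Y| \geq 2$. Identifying $\R^2$ with the complex plane, we can write $g(z) = \omega z + \tau$ or $g(z) = \omega \bar z + \tau$ with $|\omega| = 1$. As $g$ sends two distinct lattice points to lattice points, $\omega$ lies in $\Q(i)$. Write $\omega = (r+is)/w$ with integers $r,s,w$ that have no common factor. Then $r^2+s^2 = w^2$, and since $p \equiv 3 \pmod 4$, it follows that $p \nmid w$. Also $w\tau$ is a lattice point. Hence $g$ reduces modulo $p$ to an affine map $h$ of $\F_p^2$, whose linear part has determinant $\pm 1$.

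If $h$ is not the identity, then $F \circ h$ has degree $D$ and is not a multiple of the irreducible polynomial $F$. Both vanish on $Y$, so $|Y| \leq D^2$ by B\'ezout's theorem. If $h$ is the identity, then $g(a) \equiv a \pmod p$ for all $a \in Y$. Both points lie in $G_p$, so $g(a) = a$. The fixed points of $g$ are contained in a line, and (i) gives $|Y| \leq D^2$.
\end{proof}

For the third property, we observe that a violation of it would describe the curve using fewer parameters than the curve has.

\begin{lemma}\label{entropy}
The probability that $F$ is irreducible of degree $D$ while $S$ fails {\upshape (iii)} is at most $p^{-3D/2+o(1)}$.
\end{lemma}

\begin{proof}
The empty set has empty closure, and there are at most $p^{D^2/2}$ non-empty sets $X \subset G_p$ with $|X| \leq D^2/4$. Fix one of them. A positive integer $j$ has $O_\varepsilon(j^\varepsilon)$ representations as a sum of two squares, for every $\varepsilon>0$ \cite[Theorem 338]{hw}. So each triple $a,c,d \in X$ contributes at most $p^{o(1)}$ points to $\cl(X)$ through (a). Each of the $O_D(1)$ rigid subsets of $X \times X$ contributes at most two points through (b). Hence $|\cl(X)| \leq p^{o(1)}$, uniformly in $X$. It follows that at most $p^{D^2/2+o(1)}$ sets $Y \subset G_p$ of size $D^2+1$ are contained in the closure of some such $X$.

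If (iii) fails, then $F$ vanishes modulo $p$ on one of these sets $Y$. The points of $Y$ are distinct modulo $p$, so by B\'ezout's theorem any two irreducible polynomials of degree $D$ that vanish on $Y$ are proportional. Thus each $Y$ accounts for fewer than $p$ of the $p^{N_D}$ choices of $F$. The probability in question is therefore at most
$$ p^{D^2/2 + o(1)} \cdot p^{1-N_D} = p^{-3D/2+o(1)}. \qedhere $$
\end{proof}

By Lemmas \ref{typical}, \ref{bezout} and \ref{entropy}, the set \eqref{curve} has all the properties required in Theorem \ref{sparse} with probability $1-o(1)$. This proves Theorem \ref{sparse}, and with it Theorem \ref{main} and the estimate \eqref{answer}.

\begin{remark}
The exponent $5/3$ comes from two requirements in Lemma \ref{sample}. The number $\Delta$ of couples at each point must be a large multiple of $D^2$, so that it exceeds what an isometry can account for. A sample of about $D^2$ points out of $k$ must also have a large closure, for which we needed $\Delta (D^2/k)^2$ to be large. The smallest $\Delta$ that meets both requirements has order $k^{2/3}$. We have made no attempt to optimize the constant $10^6$, and Theorem \ref{main} has content only when $k$ is very large.
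\end{remark}

\begin{remark}
We have determined $q(k)$ asymptotically, but not exactly. Combining \eqref{upper} with Theorem \ref{main} gives
$$ \left\lfloor \frac{k}{2} \right\rfloor - 2 \leq \binom{k}{2} - q(k) \ll k^{5/3}. $$
The lower bound is attained for $k=4$ by \cite{tao}, and we do not know whether the middle quantity is $O(k)$ in general. Nor do we know whether $n^2/\sqrt{\log n}$ can be replaced by $n^{2-c}$, for some $c = c(k) > 0$, when $\ell = (1-o(1))\binom{k}{2}$. The argument gives no new lower bound on $\phi(n,k,\ell)$; for such bounds, see \cite{fps}, \cite{ps} and \cite{fips}.
\end{remark}

\end{document}
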